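# The gluon two-pion distribution amplitude in semi-leptonic B-decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the contribution of the gluon two-pion distribution amplitude to the light-cone sum rules for $B\to\pi\pi\ell\nu$ and for the tensor current. The $O(\alpha_s)$ coefficient functions and spectral densities are given in closed form. They are exact in $m_b$ and $q^2$ and hold for any distribution amplitude and partial wave. With the known quark kernels they complete the twist-2 sum rules for the longitudinal form factors at next-to-leading order. The gluon term is not suppressed by $1/m_b$.

## 1 Introduction

Two-pion distribution amplitudes (2πDAs) [1] describe the formation of a pion pair from collinear partons without a resonance model. Maul [2] used them to write light-cone sum rules (LCSR) for $B\to\pi\pi\ell\nu$. The method was developed for the helicity form factors and their partial waves in [3–5]. Twist-3 terms were studied in [6], and the tensor currents were treated for $D\to\pi\pi$ in [7]. All these sum rules are of order $\alpha_s^0$ and contain only quark 2πDAs. A complementary approach uses B-meson distribution amplitudes [8].

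The $O(\alpha_s)$ quark kernels can be taken from $B\to\pi$ [9,10], and quark corrections are also known for scalar mesons [11]. This does not suffice for $B^-\to\pi^+\pi^-\ell^-\bar\nu$. In the S-wave, the D-wave and all higher even waves the pair is isoscalar and can be formed from two gluons. Without the gluon term the sum rule is incomplete at order $\alpha_s$ and depends on the factorization scale at that order.

The closest existing results concern other operators or currents:

- The two-gluon term for $B\to\eta^{(\prime)}$ [12] involves the parity-odd operator, which has no two-pion matrix element.
- The gluon kernel of $\gamma^*\gamma\to\pi\pi$ [13] refers to vector currents of massless quarks.
- The lowest local gluon operator appears in the in-medium heavy-light correlator [14].
- Decays to a scalar glueball were studied, without sum rules, in [15].

Here we compute the parity-even gluon term for the full light-ray operator, which to our knowledge has not been done. The main results are Eqs. (15) and (19).

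## 2 The method

### 2.1 Kinematics

Consider $B^-(k+q)\to\pi^+(k_1)\pi^-(k_2)\ell^-\bar\nu$ with $k=k_1+k_2$, and let $\theta$ be the helicity angle of the $\pi^+$. We write $m=m_b$ and $\bar u=1-u$, and we denote the massless light-quark field by $\psi$. The longitudinal form factors $H_i(q^2,k^2,\theta)$, $i=0,t,T$, are defined by

$$
\begin{aligned}
\langle\pi\pi|\bar\psi\gamma_\mu\gamma_5b|B\rangle&=\frac{2iH_0}{\sqrt\lambda}\Big(k_\mu-\frac{k\cdot q}{q^2}q_\mu\Big)+iH_t\frac{q_\mu}{q^2}+\dots,\\
\langle\pi\pi|\bar\psi\sigma_{\mu\nu}\gamma_5b|B\rangle&=\frac{2H_T}{m\sqrt\lambda}\,(k_\mu q_\nu-k_\nu q_\mu)+\dots
\end{aligned}\tag{1}
$$

Here $\lambda=\lambda(m_B^2,q^2,k^2)$ is the Källén function, and the dots denote components transverse to $k$ and $q$. In the notation of [16], $H_{0,t}=i\sqrt{q^2}F_{0,t}$. For massless leptons $H_0$ is the only S-wave form factor in the rate.

We work at twist two. Thus $k^2$ is set to zero in the coefficient functions and kept in the 2πDAs. With the B-meson off shell we put

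$$
s=(k+q)^2,\qquad \Delta=2k\cdot q=s-q^2,\qquad \sigma_v=q^2+v\Delta,\qquad D_v=m^2-\sigma_v .
$$

We also write $q=n+(q^2/\Delta)k$, where $n^2=0$ and $2k\cdot n=\Delta$. Arrows denote Euclidean vectors transverse to $k$ and $n$.

### 2.2 The correlator and the distribution amplitudes

The starting point is

$$
\Pi[\Gamma]=i\int d^4x\,e^{iqx}\langle\pi\pi|T\{\bar\psi\Gamma\gamma_5b(x),\;m\,\bar b\,i\gamma_5\psi(0)\}|0\rangle .\tag{2}
$$

With $\Sigma=[\not k,\not n]/\Delta$, its longitudinal components are

$$
\Pi[\gamma_\mu]=im^2(k_\mu C_0+q_\mu\tilde C),\qquad
\Pi[1]=-\tfrac i2m\Delta\,C_t,\qquad
\Pi[\Sigma]=\tfrac i2m\Delta\,C_T .\tag{3}
$$

At twist two the axial Ward identity gives $C_t=C_0+2q^2\tilde C/\Delta$.

For $x^2=0$, with Wilson lines understood, the 2πDAs are [17]

$$
\begin{aligned}
\langle\pi\pi|\bar\psi(x)\not x\,\psi(0)|0\rangle&=k\cdot x\int_0^1dv\,e^{ivk\cdot x}\,\Phi_q(v),\\
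\langle\pi\pi|x^\mu x^\nu G^c_{\mu\alpha}(x)G^{c\,\alpha}{}_{\nu}(0)|0\rangle&=(k\cdot x)^2\int_0^1du\,e^{iuk\cdot x}\,\Phi_g(u).
\end{aligned}\tag{4}
$$

Both depend also on $k^2$, $\theta$ and the scale $\mu$. The gluon amplitude obeys $\Phi_g(u)=\Phi_g(\bar u)$ and has only even partial waves. At tree level $\tilde C=0$ and

$$
C_0=C_t=C_T=\int_0^1dv\,\frac{\Phi_q(v)}{D_v}.\tag{5}
$$

No other twist-2 gluon operator contributes. The operator antisymmetric in the two transverse indices has no $\pi\pi$ matrix element, by parity. The symmetric traceless one carries helicity two. The coefficient functions are invariant under transverse rotations and the currents carry at most helicity one, so this operator drops out as well. For the same reason the transverse form factors $F_\perp$ and $F_\parallel$ have no twist-2 gluon term.

### 2.3 Calculation of the gluon term

Two collinear on-shell gluons form a transverse plane wave $A_\mu=gA^c_\mu t^c$, which depends only on $\varphi=k\cdot x$. We need the quark loop in this field to second order. At this order the colour trace is $T_F\delta^{cc'}$ for every ordering, so $A$ may be treated as abelian. By (4), the matrix element is obtained from the replacement

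$$
\mathrm{tr}\,\vec A(\xi\varphi)\cdot\vec A(\xi'\varphi)\;\to\;-g^2T_F\int_0^1du\,\frac{\Phi_g(u)}{u\bar u}\,e^{i\varphi(u\xi+\bar u\xi')}.\tag{6}
$$

We use Volkov propagators, as is done for loops in laser fields [18], in $d=4-2\epsilon$ dimensions. We take $q^2<s<m^2$ and continue in $s$ at the end.

Let the $b$ quark carry the fraction $z$ of $k\cdot q$ and the canonical transverse momentum $\vec l$. With $\vec r=\vec l+\vec A(\varphi)$, the on-shell kinetic momenta of the quark and the antiquark are

$$
P=zn+r+\frac{\vec r^{\,2}+m^2}{z\Delta}k,\qquad K=\bar zn-r+\frac{\vec r^{\,2}}{\bar z\Delta}k .
$$

For $\varphi>0$ the propagators $S_b(x,0)$ and $S_\psi(0,x)$ have the numerators

$$
\Lambda_b=\frac{(\not P_1+m)\not k(\not P_0+m)}{z\Delta},\qquad
\Lambda_\psi=-\frac{\not K_0\not k\not K_1}{\bar z\Delta},
$$

where the labels 1 and 0 refer to the points $x$ and $0$. They come with the phases $\exp(-i\int P\cdot dx)$ and $\exp(-i\int K\cdot dx)$ at fixed canonical momenta. The measures are $dz\,d^{d-2}l/[2z(2\pi)^{d-1}]$ and its analogue for $\bar z$.

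Each propagator also has an instantaneous part proportional to $\not k\,\delta(\varphi)$. It samples the field at a single $\varphi$, where a shift of $\vec l$ removes it. Such terms are therefore independent of the field.

Integration over all coordinates except $\varphi$ gives, with $t=i\varphi/\Delta$,

$$
\Pi[\Gamma]=-im\,\mathrm{tr}\int_0^1\frac{dz}{4\pi z\bar z}\int\frac{d^{d-2}l}{(2\pi)^{d-2}}\int_0^\infty dt\;T[\Gamma]\,
\exp\Big[-t\Big(\frac{\langle\vec r^{\,2}\rangle}{z\bar z}+\frac{m^2}{z}-q^2\Big)\Big].\tag{7}
$$

Here $\langle X\rangle=\int_0^1d\xi\,X(\xi\varphi)$ and $T[\Gamma]=\mathrm{Tr}[\Gamma\gamma_5\Lambda_b\gamma_5\Lambda_\psi]$. The contour can be rotated to real $t$ because $\sigma_v<m^2$ for all $v\in[0,1]$. The traces, evaluated in Appendix A, are

$$
T[1]=\frac{2(\bar z^2m^2+\vec r_1\cdot\vec r_0)}{z\bar z},\qquad
T[\Sigma]=\frac{2(\bar z^2m^2+(1-2z)\,\vec r_1\cdot\vec r_0)}{z\bar z},\qquad
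T[\not k]=-2\bar zm\Delta .\tag{8}
$$

Now shift $\vec l\to\vec l-\langle\vec A\rangle$ and define

$$
\vec a_j=\vec A_j-\langle\vec A\rangle,\qquad \delta=\langle\vec A^2\rangle-\langle\vec A\rangle^2,\qquad \kappa=\vec a_1\cdot\vec a_0-\delta .
$$

Then $\langle\vec r^{\,2}\rangle=\vec l^{\,2}+\delta$. The Gaussian integral gives a factor $(z\bar z/4\pi t)^{1-\epsilon}$ and replaces $\vec r_1\cdot\vec r_0$ by $\vec a_1\cdot\vec a_0+(1-\epsilon)z\bar z/t$. With $\eta=\bar z/z$, the second-order parts of $T\,e^{-t\delta/z\bar z}$ are

$$
\begin{aligned}
T_2[1]&=\frac{2}{z\bar z}\big[\kappa+\epsilon\delta-tm^2\eta\,\delta\big],\\
T_2[\Sigma]&=\frac{2}{z\bar z}\big[(1-2z)(\kappa+\epsilon\delta)-tm^2\eta\,\delta\big],\\
T_2[\not k]&=2m\Delta\,t\,\delta/z .
\end{aligned}\tag{9}
$$

Inserting (6), we obtain

$$
\Pi^g[\Gamma]=\frac{ima_s}{4}\int_0^1du\,\frac{\Phi_g(u)}{u\bar u}\int_0^\infty\frac{dt}{t}e^{-t(m^2-q^2)}\int_0^1dz\,e^{-tm^2\eta}\Big(\frac{e^{\gamma_E}\mu^2t}{z\bar z}\Big)^{\epsilon}T_2[\Gamma],\tag{10}
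$$

where $a_s=\alpha_sT_F/\pi=\alpha_s/2\pi$. In (10), $\delta$ and $\kappa$ stand for the corresponding averages of $e^{y(u\xi+\bar u\xi')}$ with $y=t\Delta$. Terms odd under $u\leftrightarrow\bar u$ integrate to zero, so we may take

$$
\begin{aligned}
\delta&=\frac{e^y-1}{y}-\frac{2(\bar u+ue^y-e^{uy})}{u\bar uy^2},\\
\kappa&=e^{uy}-\frac{e^y-e^{uy}}{\bar uy}-\frac{e^{uy}-1}{uy}-\frac{e^y-1}{y}+\frac{4(\bar u+ue^y-e^{uy})}{u\bar uy^2}.
\end{aligned}
$$

The even parts of both vanish as $y^2$, so the $t$ integral has no ultraviolet divergence. Integration by parts shows that $\kappa=y\int_0^1dv\,e^{vy}V$ and $\delta=y\int_0^1dv\,e^{vy}W$, with

$$
\begin{aligned}
V(v,u)&=\Theta(u-v)\frac{v(1+u-2v)}{u}-\Theta(v-u)\frac{\bar v(1+\bar u-2\bar v)}{\bar u},\\
W(v,u)&=(v-u)\Big[\Theta(u-v)\frac vu+\Theta(v-u)\frac{\bar v}{\bar u}\Big].
\end{aligned}\tag{11}
$$

The gluon 2πDA thus enters through two functions,

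$$
\mathcal V(v)=\int_0^1du\,V(v,u)\frac{\Phi_g(u)}{u\bar u},\qquad
\mathcal W(v)=\int_0^1du\,W(v,u)\frac{\Phi_g(u)}{u\bar u}.\tag{12}
$$

Both are odd under $v\leftrightarrow\bar v$ and vanish at the end points.

For the $z$ integral we use $dz/(z\bar z)=d\eta/\eta$ and $z\bar z=\eta/(1+\eta)^2$. The only divergent integral is

$$
(e^{\gamma_E}\mu^2t)^\epsilon\int_0^\infty d\eta\,\eta^{-1-\epsilon}(1+\eta)^{2\epsilon}e^{-tm^2\eta}=-\frac1\epsilon-L+O(\epsilon),
$$

where $L=\ln(e^{2\gamma_E}t^2m^2\mu^2)$. We also need $E=\int_0^\infty d\eta\,e^{-tm^2\eta}/(1+\eta)$. Equations (3), (9) and (10) then give

$$
\begin{aligned}
C_t^g&=a_s\int_0^1dv\int_0^\infty dt\,e^{-tD_v}\big[(1/\epsilon+L)\mathcal V+2\mathcal W\big],\\
C_T^g&=a_s\int_0^1dv\int_0^\infty dt\,e^{-tD_v}\,(1/\epsilon+L+2E)\,\mathcal V,\\
\tilde C^g&=a_s\Delta\int_0^1dv\int_0^\infty dt\,e^{-tD_v}\,tE\,\mathcal W .
\end{aligned}\tag{13}
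$$

The pole is the tree kernel (5) acting on $a_s\mathcal V/\epsilon$, and it is the same for all currents. The known singlet evolution equation [17,19] contains, for each flavour, the gluon term

$$
\frac{d\Phi_q(v)}{d\ln\mu^2}\bigg|_{\rm gluon}=-a_s\mathcal V(v),\tag{14}
$$

with exactly the kernel $V$ of (11). Hence the pole is absorbed into the $\overline{\rm MS}$ quark 2πDA. The tree kernel does not depend on $\epsilon$, so the subtraction leaves no finite term.

The remaining integrals are

$$
\int_0^\infty dt\,e^{-tD_v}L=\frac1{D_v}\ln\frac{m^2\mu^2}{D_v^2},\qquad
\int_0^\infty dt\,e^{-tD_v}E=h(\sigma_v),\qquad h(\sigma)=-\frac1\sigma\ln\Big(1-\frac{\sigma}{m^2}\Big).
$$

The $\overline{\rm MS}$ gluon terms are therefore

$$
\boxed{\begin{aligned}
C_t^g&=a_s\int_0^1\frac{dv}{D_v}\Big[\mathcal V(v)\ln\frac{m^2\mu^2}{D_v^2}+2\mathcal W(v)\Big],\\
C_0^g&=C_t^g-2a_sq^2\int_0^1dv\,\mathcal W(v)\,h'(\sigma_v),\\
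C_T^g&=a_s\int_0^1dv\,\mathcal V(v)\Big[\frac1{D_v}\ln\frac{m^2\mu^2}{D_v^2}+2h(\sigma_v)\Big].
\end{aligned}}\tag{15}
$$

Their dependence on $\mu$ cancels that of (5) due to (14). Appendix A checks the Ward identity, and it checks the constant in $C_t^g$ with a different infrared regulator.

### 2.4 The sum rules at next-to-leading order

With $\langle B|m\bar b\,i\gamma_5\psi|0\rangle=f_Bm_B^2$, the B-meson contributes $2f_Bm_B^2H_i/[m^2(m_B^2-s)]$ to $\Delta C_i$. A Borel transformation and the usual duality approximation give

$$
H_i=\frac{m^2}{2f_Bm_B^2}\int_{m^2}^{s_0}ds\;e^{(m_B^2-s)/M^2}\big[\varrho_i^q(s)+\varrho_i^g(s)\big],\qquad
\varrho_i=\frac\Delta\pi\,\mathrm{Im}\,C_i .\tag{16}
$$

The quark part needs no new calculation. On a massless line an anticommuting $\gamma_5$ can be moved from the weak vertex to the twist-2 projector. This turns each one-loop quark diagram of (2) into the corresponding diagram for $B\to\pi$. Diagrams in which the quark pair annihilates into one gluon vanish by colour.

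Let $T_1,\tilde T_1,T_1^T$ be the twist-2 kernels of Ref. [10], defined in its Eq. (3.1) and listed in its Appendix B. They use the $\overline{\rm MS}$ mass and are normalized to the tree kernel $m^2/D_v$. With $v_s=(m^2-q^2)/(s-q^2)$,

$$
\varrho_i^q=\Phi_q(v_s)+\frac{\alpha_sC_F}{4\pi m^2}\,\frac\Delta\pi\,\mathrm{Im}\int_0^1dv\,T^{(i)}\Phi_q(v),\tag{17}
$$

where $T^{(0)}=T_1$, $T^{(t)}=T_1+2q^2\tilde T_1/\Delta$ and $T^{(T)}=T_1^T$.

For the gluon part write $D_v=\Delta(v_s-v)-i0$. Then

$$
\mathrm{Im}\,D_v^{\nu-1}=\sin(\pi\nu)\,|D_v|^{\nu-1}\,\Theta(v-v_s).
$$

We integrate this against $\mathcal V$, expand to first order in $\nu$ and use $\Delta\bar v_s=s-m^2$. The logarithmic term in (15) then contributes $a_sR(s)$ to $\varrho_i$, with

$$
R(s)=\mathcal V(v_s)\ln\frac{m^2\mu^2}{(s-m^2)^2}-2\int_{v_s}^1dv\,\frac{\mathcal V(v)-\mathcal V(v_s)}{v-v_s}.\tag{18}
$$

For the other terms we use $\mathrm{Im}\,h(\sigma)=\pi\,\Theta(\sigma-m^2)/\sigma$ and integrate $h'$ by parts. The result is

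$$
\boxed{\begin{aligned}
\varrho_t^g&=a_s\big[R(s)+2\mathcal W(v_s)\big],\\
\varrho_0^g&=\varrho_t^g+2a_sq^2\int_{v_s}^1\frac{dv}{\sigma_v}\,\mathcal W'(v),\\
\varrho_T^g&=a_s\Big[R(s)+2(s-q^2)\int_{v_s}^1\frac{dv}{\sigma_v}\,\mathcal V(v)\Big].
\end{aligned}}\tag{19}
$$

Equations (16)–(19) are the complete twist-2 sum rules for $H_0$, $H_t$ and $H_T$ through order $\alpha_s$. They satisfy $H_0=H_t$ at $q^2=0$, as (1) requires. Odd partial waves receive only the quark term.

## 3 Discussion

**Partial waves.** Expand the gluon 2πDA as

$$
\Phi_g=30u^2\bar u^2\sum_{j\ \rm odd}g_j\,C^{5/2}_{j-1}(2u-1),\qquad
g_j=\sum_{J=0,2,\dots}^{j+1}g_{jJ}(k^2,\mu)\,P_J(\cos\theta).
$$

Then

$$
\begin{aligned}
\mathcal V&=-5v\bar v\sum_jg_j\,\frac{j^2+3j+4}{(j+1)(j+2)}\,C_j^{3/2}(2v-1),\\
\mathcal W&=10v\bar v\sum_j\frac{g_j}{(j+1)(j+2)}\,C_j^{3/2}(2v-1).
\end{aligned}\tag{20}
$$

To see this, keep a single term $j$. By (12), $\mathcal V$ and $\mathcal W$ are polynomials of degree at most $j+3$ that vanish at the end points. Being odd, they have degree at most $j+2$.

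Next, $\kappa$ and $\delta$ are bilinear in differences of fields. The coefficient of $y^{p+1}$ in their even parts is therefore $u\bar u$ times a polynomial of degree at most $p-1$. By orthogonality of the $C^{5/2}_{j-1}$, the moments $\int v^p\,\mathcal V\,dv$ and $\int v^p\,\mathcal W\,dv$ vanish for $p<j$. Both functions are thus proportional to $v\bar vC_j^{3/2}$.

The constants follow from the slopes

$$
\mathcal V'(0)=I_2+2I_1,\qquad \mathcal W'(0)=-I_1,\qquad
I_1=\int_0^1du\,\frac{\Phi_g}{u\bar u},\qquad I_2=\int_0^1du\,\frac{\Phi_g}{u^2}.\tag{21}
$$

Using $C^{5/2}_{j-1}=P''_{j+1}/3$ one finds $I_1=5g_j$ and $I_2+2I_1=\frac52(j^2+3j+4)g_j$. Together with $C_j^{3/2}(-1)=-(j+1)(j+2)/2$ this gives (20).

The kernels do not depend on $\theta$, so the sum rule for wave $J$ follows from $g_j\to g_{jJ}$. The lowest coefficient is fixed by the gluon gravitational form factors of the pion. Write the traceless part of $\langle\pi\pi|T_g^{\mu\nu}|0\rangle$ as that of $\frac12(\mathcal A_g\bar k^\mu\bar k^\nu+\mathcal D_gk^\mu k^\nu)$, with $\bar k=k_1-k_2$. With $\beta^2=1-4m_\pi^2/k^2$,

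$$
g_{10}=\tfrac12\mathcal D_g+\tfrac16\beta^2\mathcal A_g,\qquad g_{12}=\tfrac13\beta^2\mathcal A_g .\tag{22}
$$

**Heavy-quark limit.** Let $m\to\infty$ at fixed $q^2/m^2<1$. In the duality interval $w=\bar v_s=(s-m^2)/(s-q^2)$ is of order $1/m$, and the tree density is $-\Phi_q'(1)\,w$. For a finite Gegenbauer sum, (19) and (21) give

$$
\varrho_i^g=a_sw\Big[(I_2+2I_1)\Big(\ln\frac{(s-m^2)^2}{m^2\mu^2}-2\Big)+2c_iI_1\Big]+O(w^2\ln w),\tag{23}
$$

with $c_t=1$, $c_0=1-q^2/m^2$ and $c_T=0$.

The gluon term thus has the same power of $m$ as the quark term. Its first part is common to all currents. The second part breaks the large-recoil symmetry in the ratio

$$
(H_t-H_0)^g:(H_T-H_0)^g=q^2:-(m^2-q^2).
$$

Beneke and Feldmann [20] found this same ratio for the hard-spectator corrections to $B\to\pi$. We did not impose it, so it is a further check of (15).

**Other decays.** The formulae apply to $D\to\pi\pi$ with $m=m_c$, and to any C-even isoscalar state of natural parity. If $m_s$ is neglected they also apply to $B_s\to\pi\pi$ and $D_s\to\pi\pi$. The gluon term is unchanged there, while the quark term involves only the strange-quark 2πDA.

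## 4 Numerical estimates

For orientation we keep only the lowest isoscalar terms. Let

$$
f=w(1-w)(1-2w),\qquad Q=\int_0^1dv\,v\,\Phi_q(v).
$$

The tree density is $60Qf$, and (20) gives $\mathcal V(v_s)=-20g_1f$ and $\mathcal W(v_s)=5g_1f$. The integral in (18) is elementary:

$$
\varrho_t^g=a_sg_1\Big[20f\ln\frac{(s-m^2)^2}{m^2\mu^2}-30w+150w^2-\frac{380}{3}w^3\Big].\tag{24}
$$

We take $q^2=0$, where $\varrho_0^g=\varrho_t^g$, together with $m^2=20\ \mathrm{GeV}^2$ and $\mu=3$ GeV. As in [6] we use $s_0=37.5\ \mathrm{GeV}^2$ and $M^2=16\ \mathrm{GeV}^2$. At nine equally spaced points the densities, evaluated by hand, are:

| $s$ [GeV²] | 20 | 22.2 | 24.4 | 26.6 | 28.8 | 30.9 | 33.1 | 35.3 | 37.5 |
|---|---|---|---|---|---|---|---|---|---|
| tree$/Q$ | 0 | 4.28 | 5.66 | 5.65 | 4.97 | 4.02 | 2.98 | 1.96 | 1.00 |
| $\varrho_0^g/(a_sg_1)$ | 0 | −6.80 | −5.52 | −2.86 | −0.22 | 2.00 | 3.74 | 5.04 | 5.97 |

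Simpson's rule with the Borel weight gives, separately for the S-wave and the D-wave,

$$
H_0^g/H_0^{\rm tree}\approx-0.4\,a_s\,g_1/Q .\tag{25}
$$

For $\alpha_s=0.25$ this is about $-3\%$ if $g_1/Q=2$, roughly the ratio of momentum fractions in a pion. It is about $-8\%$ at the asymptotic ratio $16/3$. The effect on the rate is twice as large.

These numbers only indicate the size of the effect. The gluon density changes sign inside the duality interval, so (25) is sensitive to $\mu$, $M^2$ and $s_0$. Moreover, $g_1/Q$ is in general complex and depends on $k^2$ and on the partial wave.

## 5 Summary and conclusions

We have derived the twist-2 gluon term of the $B\to\pi\pi$ light-cone sum rules for the axial, pseudoscalar and tensor currents. It is given by (15) and (19) for an arbitrary gluon 2πDA. With the known quark kernels, the longitudinal form factors are now available at next-to-leading order at twist two, in all partial waves and for both isospins. The gluon term cancels the scale dependence caused by singlet mixing and survives the heavy-quark limit. Through (22) it relates the S-wave and D-wave decay amplitudes to the gluon gravitational form factors of the pion.

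We have not calculated the radiative corrections at twist three, where gluons can also enter the transverse form factors. A quantitative prediction further needs the functions $g_{jJ}(k^2)$ in the resonance region.

## Appendix A: The Dirac traces and two checks

Components of $P$ and $K$ along $k$ drop out next to $\not k$. Between two factors $\not k$, only terms with exactly one $\not n$ survive. Since $\not k\not n\not k=\Delta\not k$,

$$
\not k(\not P_0+m)\gamma_5\not K_0\not k=\Delta(\bar zm-\not r_0)\not k\gamma_5 .
$$

Removing the two anticommuting $\gamma_5$ matrices gives

$$
T[\Gamma]=-\frac1{z\bar z\Delta}\mathrm{Tr}\big[\not k(\bar z\not n-\not r_1)\,\Gamma\,(z\not n+\not r_1-m)(\bar zm+\not r_0)\big].\tag{A1}
$$

For $\Gamma=1$ the trace is $-2\Delta(\bar z^2m^2+\vec r_1\cdot\vec r_0)$. For $\Gamma=\not k$ it is $2z\bar z^2m\Delta^2$. For $\Gamma=\Sigma$ we use $\not k(\bar z\not n-\not r_1)\Sigma=\not k(\bar z\not n+\not r_1)$, which multiplies the coefficient of $\vec r_1\cdot\vec r_0$ by $\bar z-z$. This establishes (8).

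**Ward identity.** Equation (A1) also gives $T[\not n]=-2m(\vec r_1\cdot\vec r_0-\bar z\,\vec r_1^{\,2})/(z\bar z)$. Hence

$$
T[\not q]+mT[1]=2m\bar z\Big(\frac{\vec r_1^{\,2}}{z\bar z}+\frac{m^2}{z}-q^2\Big).
$$

The bracket is minus the $t$-derivative of the exponent in (7). The integrand is then a total derivative, and its boundary term does not depend on the field. Therefore $\Pi^g[\not q]=-m\,\Pi^g[1]$, which is the relation between $C_t$, $C_0$ and $\tilde C$ used above.

**Mass regulator.** Set $d=4$ and give the light quark a mass $m_0$. The bracket in the exponent of (7) acquires $m_0^2/\bar z$, and $\bar z^2m^2$ in $T[1]$ becomes $(\bar zm+zm_0)^2$. The $\eta$ integral now gives modified Bessel functions of $\chi=2tmm_0$. The square bracket in $C_t^g$ in (13) is replaced by

$$
e^{-tm_0^2}\Big\{-2K_0(\chi)\,\mathcal V+2\chi\big[K_1(\chi)+K_0(\chi)\big]\mathcal W\Big\}
\;\xrightarrow{\,m_0\to0\,}\;\ln(e^{2\gamma_E}t^2m^2m_0^2)\,\mathcal V+2\mathcal W .
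$$

This is the $\overline{\rm MS}$ result at $\mu=m_0$, including the constant. The agreement is required, because the one-loop matching of a massive quark onto gluons is a pure logarithm $\ln(\mu^2/m_0^2)$ [21].
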